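\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newenvironment{lproof}{\begin{proof}[Proof of Lemma]}{\end{proof}}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\rP}{\mathsf{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Projective Holonomy: Cones and the Dynkin Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Armstrong's classification of irreducible projective Tractor holonomy algebras, without using the classification of affine holonomies. A Ricci-flat curvature tensor is an eigenvector of a Casimir operator, and this bounds the Dynkin index of the holonomy representation by two. Three constructions and their complexifications then realise all of Armstrong's algebras. One further algebra, $\mf{sl}(2,\CC)$ acting on $\CC^2$, is shown to belong on the list.
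\end{abstract}

\section{Introduction}

Our purpose is to reprove, from basic Lie theory, the classification of irreducible projective holonomies given by Armstrong in \cite{Arm2}. A projective structure on a connected $n$-manifold is a class of torsion-free connections sharing their unparametrised geodesics. It determines the normal Tractor connection on a bundle $\mathcal{T}$ of rank $n+1$. The geometry attached to the various holonomy reductions of this connection is described in \cite{Arm1}. Here we determine which reductions exist.

\begin{theo} \label{main}
Let $V$ be a real vector space of dimension $n+1\geq 3$. An irreducible subalgebra $\g\subset\mf{gl}(V)$ is the Tractor holonomy algebra of a projective $n$-manifold if and only if it appears in Table \ref{metric} or Table \ref{nonmetric}.
\end{theo}

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c||c|c|}
\hline
algebra $\g$ & $V$ & restrictions & algebra $\g$ & $V$ \\
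\hline\hline
$\mf{so}(p,q)$ & $\RR^{(p,q)}$ & $p+q\geq5$ & $\widetilde{\g}_2$ & $\RR^{(4,3)}$ \\
$\mf{so}(m,\CC)$ & $\CC^m$ & $m\geq5$ & $\g_2(\CC)$ & $\CC^7$ \\
$\mf{su}(p,q)$ & $\CC^{(p,q)}$ & $p+q\geq3$ & $\mf{spin}(7)$ & $\RR^8$ \\
$\mf{sp}(p,q)$ & $\HH^{(p,q)}$ & $p+q\geq2$ & $\mf{spin}(4,3)$ & $\RR^{(4,4)}$ \\
$\g_2$ & $\RR^7$ & & $\mf{spin}(7,\CC)$ & $\CC^8$ \\
\hline
\end{tabular}
\caption{Holonomy algebras preserving a metric}
\label{metric}
\end{table}

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|}
\hline
algebra $\g$ & $V$ & restrictions \\
\hline\hline
$\mf{sl}(m,\RR)$ & $\RR^m$ & $m\geq3$ \\
$\mf{sl}(m,\CC)$ & $\CC^m$ & $m\geq2$ \\
$\mf{sl}(m,\HH)$ & $\HH^m$ & $m\geq2$ \\
$\mf{sp}(2m,\RR)$ & $\RR^{2m}$ & $m\geq2$ \\
$\mf{sp}(2m,\CC)$ & $\CC^{2m}$ & $m\geq2$ \\
\hline
\end{tabular}
\caption{Holonomy algebras preserving no metric}
\label{nonmetric}
\end{table}

These are the lists of \cite{Arm2} with one correction. That paper excludes $\mf{sl}(2,\CC)$, but Section \ref{low} gives an explicit projective structure on $\RR^3$ with this holonomy.

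As in \cite{Arm2}, we first identify Tractor holonomy with the affine holonomy of a Ricci-flat cone, a construction going back to Thomas \cite{Tho}; see also \cite{Fox}. The original proof then takes the list of all irreducible affine holonomies, due to Merkulov and Schwachh\"ofer \cite{MeSc} and reproved in \cite{Sch}, and removes family by family those that cannot be Ricci-flat \cite{Arm3,Arm4}. We replace all of this by one trace of the Bianchi identity and one inequality between weights (Lemma \ref{trace} and Theorem \ref{bound}). The use of a Casimir operator is in the spirit of Kostant \cite{Kos}. For the full orthogonal algebra, our eigenvalue equation appears in Hammerl's work on conformal holonomy \cite[\S 2.2]{Ham}. What matters here is that it holds, with the same eigenvalue, for the Casimir operator of the unknown holonomy algebra.

For existence, \cite{Arm2} uses products, Sasaki-Einstein and $3$-Sasaki manifolds, Bryant's exceptional cones \cite{Bry}, a symplectic construction, and patching arguments in low dimensions. We use one homogeneous construction for Table \ref{metric}, one formula for the real special linear and symplectic algebras, and Joyce's twist \cite{Joy} for $\mf{sl}(m,\HH)$. Each works down to the lowest dimension, and Armstrong's complex entries follow by complexification.

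\section{Previous results} \label{previous}

A \emph{curvature tensor} on $V$ is an element $R\in\wedge^2V^*\otimes\mf{gl}(V)$ satisfying the first Bianchi identity. The Ricci trace is $\Ric(y,z)=\tr(x\mapsto R(x,y)z)$.

Every projective class on $M^n$, $n\geq2$, contains a connection $\nabla$ that preserves a positive density. Its Ricci tensor is symmetric. Conversely, on a simply connected manifold, a torsion-free connection with symmetric Ricci tensor preserves a positive density. Such a choice identifies $\mathcal{T}$ with $TM\oplus\RR$, and the Tractor connection \cite{BEG} becomes
\begin{equation} \label{tractor}
D_X(Y,a)=\big(\nabla_XY+aX,\ X(a)+\rP(X,Y)\big),
\end{equation}
where $\rP=-\frac{1}{n-1}\Ric^\nabla$. The ray spanned by $(0,1)$ is independent of the choice.

By the Ambrose-Singer Theorem \cite[II.8]{KoNo}, the holonomy algebra of a connection at a point is spanned by the parallel translates of the values of its curvature. These algebras form a parallel bundle $\mf{hol}$. If $D=d+\omega$ on a trivial bundle and $\omega$ has values in $\g$, then $\mf{hol}\subset\g$ and
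\begin{equation} \label{derive}
A\in\Gamma(\mf{hol}) \quad\Longrightarrow\quad X(A)+[\omega(X),A]\in\Gamma(\mf{hol}).
\end{equation}
An analytic connection has the same holonomy algebra on every connected open subset \cite[II.10]{KoNo}.

We use standard facts on representations, real forms and Cartan decompositions \cite{Kna}, and on the groups $G_2$ and $Spin(7)$ \cite{Har}. In particular an irreducible linear Lie algebra is reductive, and on a semisimple one the trace form $\tr(AB)$ is non-degenerate, with distinct simple ideals orthogonal.

Let $\s$ be a complex simple Lie algebra, $\gamma$ its highest root and $H$ the coroot of $\gamma$. On an $\s$-module $W$, the eigenvalues $h_1\geq h_2\geq\ldots$ of $H$ are integers, placed symmetrically about zero. The \emph{index} of $\s$ on $W$ is
\[
\tfrac12\tr(H^2)=\sum_{h_i>0}h_i^2 .
\]
It is additive in $W$, and positive unless $W$ is trivial. The notion and the values used below are Dynkin's \cite{Dyn}.

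\begin{lemm} \label{index}
Let $\mf{a}\subset\mf{gl}(W)$ be a non-zero, irreducible, complex semisimple algebra whose simple ideals have index at most two. Then either $\mf{a}$ is $\mf{sl}(W)$ or $\mf{sp}(W)$, with index one, or $\mf{a}$ is $\mf{so}(W)$ with $\dim W\geq4$, $\g_2(\CC)$ on $\CC^7$ or $\mf{spin}(7,\CC)$ on $\CC^8$, with every index equal to two.
\end{lemm}
\begin{lproof}
Write $W$ as a tensor product of irreducible modules $W_j$ of the simple ideals. The index of the $j$-th ideal on $W$ is its index on $W_j$, multiplied by the dimensions of the other factors. So if $\mf{a}$ is not simple, $W=\CC^2\otimes\CC^2$ and $\mf{a}=\mf{so}(4,\CC)$.

If $\mf{a}$ is simple, the highest weight $\lambda$ of $W$ has $\lambda(H)^2\leq2$, so $\lambda(H)=1$. Thus $\lambda$ is a fundamental weight whose simple coroot has coefficient one in $H$, and the index is the multiplicity of the eigenvalue $1$. These modules are:
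\[
\begin{array}{c|c|c}
\mf{a} & W & \text{index} \\ \hline
\mf{sl}(m) & \wedge^k\CC^m,\ 1\leq k<m & \binom{m-2}{k-1} \\
\mf{sp}(2m),\ m\geq2 & \wedge^k_0\CC^{2m},\ 1\leq k\leq m & \dim\wedge_0^{k-1}\CC^{2m-2} \\
\mf{so}(m),\ m\geq7 & \CC^m,\ \text{(half-)spinors } S & 2,\ \frac14\dim S \\
\g_2,\ \mf{f}_4,\ \mf{e}_6,\ \mf{e}_7 & \CC^7,\ \CC^{26},\ \CC^{27},\ \CC^{56} & 2,\ 6,\ 6,\ 12
\end{array}
\]
The result follows, since on $\wedge^2\CC^4$, $\wedge^2_0\CC^4$ and the half-spinors of $\mf{so}(8)$ the algebra acts as $\mf{so}(W)$.
\end{lproof}

\section{Cone construction} \label{conesec}

\begin{theo} \label{cone}
Let $M$ be a projective manifold. The cone $\mathcal{C}(M)\cong\RR^+\times M$ carries a canonical torsion-free, Ricci-flat connection whose holonomy is the Tractor holonomy of $M$.
\end{theo}

We prove this together with a criterion for recognising Tractor connections. Let $D$ be a connection, with curvature $F$, on a bundle $\mathcal{E}$ of rank $n+1$ over $M^n$. Call a section $q$ \emph{radial} if
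\[
\theta:TM\oplus\RR\to\mathcal{E},\qquad \theta(X,a)=D_Xq+aq,
\]
is an isomorphism. We then define $R\in\Gamma(\wedge^2\mathcal{E}^*\otimes\mf{gl}(\mathcal{E}))$ by
\[
R\big(\theta(X,a),\theta(Y,b)\big)=F(X,Y).
\]
Note that $R(q,-)=0$.

\begin{prop} \label{recognise}
A Tractor connection has a radial section with $Fq=0$ and $\Ric(R)=0$. Conversely, if $M$ is simply connected, any connection with such a section is the Tractor connection of a projective structure.
\end{prop}
\begin{proof}
Let $q$ be radial. In the splitting $\theta$ we have $q=(0,1)$, and $D$ has the form (\ref{tractor}) for some affine connection $\nabla$ and some bilinear form $\rP$. If $T$ is the torsion of $\nabla$, then
\begin{align*}
F(X,Y)q&=\big(T(X,Y),\ \rP(X,Y)-\rP(Y,X)\big),\\
F(X,Y)(Z,0)&=\big(R^\nabla(X,Y)Z+\rP(Y,Z)X-\rP(X,Z)Y,\ *\,\big).
\end{align*}
So $Fq=0$ says that $\nabla$ is torsion-free and $\rP$ is symmetric. Given this, $\Ric(R)=0$ says that $\Ric^\nabla+(n-1)\rP=0$. Both statements follow.
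\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Pull $\mathcal{T}$ and $D$ back to $\RR^+\times M$, which leaves the holonomy unchanged. Let $r$ be the coordinate on $\RR^+$ and put $Q=rq$. Then $DQ$ is an isomorphism from the tangent bundle of the cone to $\mathcal{T}$, and turns $D$ into an affine connection. Its torsion is $d^D(DQ)=FQ=0$. Its curvature is $r^{-2}R$, which is Ricci-flat. Finally, $Q$ identifies the cone with the canonical ray bundle in $\mathcal{T}$ and becomes its tautological section, so nothing depends on the choice of $q$.
\end{proof}

\begin{rem}
The same argument shows that $R$ is a curvature tensor whenever $q$ is radial and $Fq=0$.
\end{rem}

\section{Realisation of holonomy algebras}

\subsection{Ricci-flat holonomies} \label{ricciflat}

Endomorphisms act on two-forms by $(A\cdot\rho)(x,y)=-\rho(Ax,y)-\rho(x,Ay)$.

\begin{lemm} \label{trace}
Let $R=\sum_a\rho_a\otimes A_a$ be a curvature tensor and $B\in\mf{gl}(V)$. Then
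\[
\tr\big(BR(x,y)\big)=\Ric(y,Bx)-\Ric(x,By)+\sum_a\big([A_a,B]\cdot\rho_a\big)(x,y).
\]
\end{lemm}
\begin{lproof}
Apply $B$ to the Bianchi identity $R(x,y)z=R(z,y)x+R(x,z)y$ and take the trace over $z$:
\[
\tr\big(BR(x,y)\big)=\sum_a\big(\rho_a(BA_ax,y)+\rho_a(x,BA_ay)\big).
\]
Now substitute $BA_a=A_aB-[A_a,B]$ and use $\Ric(y,w)=\sum_a\rho_a(A_aw,y)$.
\end{lproof}

The central result is the following. It does not assume irreducibility.

\begin{theo} \label{bound}
Let $V$ be a complex vector space, $\g\subset\mf{gl}(V)$ a complex semisimple algebra and $R$ a Ricci-flat curvature tensor with values in $\g$. If $R$ has a non-zero component in the simple ideal $\s$, then $\s$ has index at most two on $V$.
\end{theo}
\begin{proof}
Take a basis $A_a$ of $\g$, orthonormal for the trace form and adapted to the simple ideals. Write $R=\sum_a\rho_a\otimes A_a$, and let $\Omega=\sum_cA_c\otimes\ad A_c$ act on $\wedge^2V^*\otimes\g$. For $B\in\g$, invariance of the trace form and Lemma \ref{trace} give
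\[
\tr(B\,\Omega R)=\sum_{a,c}\tr\big(B[A_c,A_a]\big)\,A_c\cdot\rho_a=\sum_a[A_a,B]\cdot\rho_a=\tr(BR).
\]
Hence
\[
\Omega R=R.
\]
So $\Omega$ has the eigenvalue $1$ on $U\otimes\s$, for some irreducible $\s$-submodule $U\subset\wedge^2V^*$. Let $\mu$ be the highest weight of $U$.

On $\s$ the trace form is a positive multiple of the Killing form. Its Casimir operator acts on the module of highest weight $\nu$ by $c(\nu)=(\nu,\nu+2\delta)$, where $\delta$ is half the sum of the positive roots. On a summand of $U\otimes\s$ with highest weight $\nu$, therefore, $\Omega$ acts by
\[
\tfrac12\big(c(\nu)-c(\mu)-c(\gamma)\big)\ \leq\ \tfrac12\big(c(\mu+\gamma)-c(\mu)-c(\gamma)\big)=(\mu,\gamma)=\frac{2\mu(H)}{\tr(H^2)}.
\]
The inequality holds because $\nu$ and $\mu+\gamma$ are dominant and $\mu+\gamma-\nu$ is a sum of positive roots. The largest eigenvalue of $H$ on $\wedge^2V^*$ is $h_1+h_2$, so we obtain
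\[
\sum_{h_i>0}h_i^2=\tfrac12\tr(H^2)\leq\mu(H)\leq h_1+h_2\leq\sum_{h_i>0}h_i .
\]
Thus every positive $h_i$ equals $1$, and the index is at most $h_1+h_2\leq2$.
\end{proof}

\begin{prop} \label{list}
Let $\g\subset\mf{gl}(V)$ be the holonomy algebra of a torsion-free Ricci-flat connection, with $V$ real, irreducible and of dimension at least three. Then $\g$ is in Table \ref{metric} or Table \ref{nonmetric}, or is one of
\begin{equation} \label{extra}
\mf{su}(2)\text{ on }\CC^2,\qquad \mf{so}(p,4-p)\text{ on }\RR^4,\qquad \mf{so}(4,\CC)\text{ on }\CC^4 .
\end{equation}
\end{prop}
\begin{proof}
By Ambrose-Singer, $\g$ is spanned by the values of $\g$-valued Ricci-flat curvature tensors. Lemma \ref{trace} then gives $\tr(BA)=0$ whenever $A\in\g$ and $B$ commutes with $\g$. A non-zero central element $A$ would be invertible by Schur's Lemma, and $B=A^{-1}$ would give a contradiction. So $\g$ is semisimple. By Theorem \ref{bound}, every simple ideal of $\g_\CC$ has index at most two on $V_\CC$.

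If $V_\CC$ is irreducible, $(\g,V)$ is a real form of a pair in Lemma \ref{index}. These real forms are $\mf{sl}(m,\RR)$, $\mf{sp}(2m,\RR)$, $\mf{so}(p,q)$ with $p+q\geq4$, $\g_2$, $\widetilde{\g}_2$, $\mf{spin}(7)$ and $\mf{spin}(4,3)$. The two other real forms of $\mf{spin}(7,\CC)$ have quaternionic spinors.

Otherwise $V$ underlies a complex irreducible module $W$, and $V_\CC=W\oplus\overline{W}$. Let $\mf{a}\supset\g$ be the image of $\g_\CC$ in $\mf{gl}(W)$; it is listed in Lemma \ref{index}. If no simple ideal acts non-trivially on both summands, then $\g_\CC=\mf{a}\oplus\overline{\mf{a}}$, so $\g=\mf{a}$ by dimension. This gives the complex algebras.

If some simple ideal acts non-trivially on both summands, it has index one on each. By Lemma \ref{index} no other ideal acts on either, and $\g$ is a real form of $\mf{sl}(W)$ or $\mf{sp}(W)$. The split forms act reducibly on $V$. This leaves $\mf{su}(2)$ if $\dim W=2$, and $\mf{su}(p,q)$, $\mf{sl}(m,\HH)$ and $\mf{sp}(p,q)$ if $\dim W\geq3$.
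\end{proof}

By Theorem \ref{cone} this applies to Tractor holonomy. It remains to realise the algebras in the tables and to exclude those in (\ref{extra}). Each example will be a connection $D=d+\omega$ on a trivial bundle $M\times V$, with a map $q:M\to V$ satisfying the conditions of Proposition \ref{recognise}.

\subsection{Orthogonal holonomy}

\begin{theo} \label{orthogonal}
Each algebra in Table \ref{metric}, other than the three complex entries, is the Tractor holonomy algebra of an analytic projective structure.
\end{theo}

Let $\langle-,-\rangle$ be the invariant metric on $V$, and assume $p\geq1$. There is a non-null vector $v$ whose stabiliser $\s\subset\g$ is as follows. The last column gives a subalgebra $\mf{k}\subset\s$.
\[
\begin{array}{c|c|c}
\g & \s & \mf{k} \\ \hline
\mf{so}(p,q) & \mf{so}(p-1,q) & \mf{so}(U_1)\oplus\mf{so}(U_2) \\
\mf{su}(p,q) & \mf{su}(p-1,q) & \mf{so}(p-1,q) \\
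\mf{sp}(p,q) & \mf{sp}(p-1,q) & \mf{u}(p-1,q) \\
\g_2,\ \widetilde{\g}_2 & \mf{su}(3),\ \mf{su}(2,1) & \mf{so}(3),\ \mf{so}(2,1) \\
\mf{spin}(7),\ \mf{spin}(4,3) & \g_2,\ \widetilde{\g}_2 & \mf{so}(4)
\end{array}
\]
In the first row, $v^\perp=U_1\oplus U_2$ is an orthogonal splitting whose dimensions differ by at most one. We need only the following standard features of this table.
\begin{enumerate}
\item[(a)] $\g$ is simple, $\s$ is semisimple and non-zero, and $\g v=v^\perp$.
\item[(b)] $V$ is the sum of a trivial $\s$-module and the standard one, $U$. Up to scale, $U$ has only one invariant symmetric bilinear form.
\item[(c)] A highest root vector of any simple ideal of $\s_\CC$ has rank two and square zero on $V_\CC$.
\item[(d)] $\mf{k}$ is the fixed algebra of an involution $\sigma$ of $\s$, whose complexification restricts to a Cartan involution on some split real form of $\s_\CC$.
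\end{enumerate}
For (d), note that each $\mf{k}_\CC$ is the complexified maximal compact subalgebra of the split form.

Write $\g=\s\oplus\mf{m}$ and $\s=\mf{k}\oplus\mf{p}$, orthogonally for the trace form. By (d), $\mf{p}$ generates $\s$. By (a), $X\mapsto Xv$ is an isomorphism of $\s$-modules $\mf{m}\to v^\perp$. Define the $\s$-equivariant map $\pi:\wedge^2V\to\s$ by
\[
\pi(v,-)=0,\qquad \pi(Xv,Yv)=[X,Y]_\s\quad(X,Y\in\mf{m}).
\]
For $C\in\s$ we have $\tr(C[X,Y])=\tr([C,X]Y)$ and $[C,X]v=CXv\in U$. Applying (b) to the trace form of $\mf{m}$, we get a constant $\kappa\neq0$ with
\begin{equation} \label{pi}
\tr\big(C\pi(x,y)\big)=\kappa\langle Cx,y\rangle .
\end{equation}
In particular $\pi$ is onto.

\begin{lemm} \label{average}
There is a $\mf{k}$-equivariant map $\Psi:\s\to\s$, preserving $\mf{k}$ and equal to the identity on $\mf{p}$, such that $R=\Psi\circ\pi$ is a Ricci-flat curvature tensor.
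\end{lemm}
\begin{lproof}
These are inhomogeneous linear equations for $\Psi$ with real coefficients, so it suffices to solve them on $\s_\CC$. Put $\Psi_E(C)=\tr(EC)E$. By (\ref{pi}),
\[
\Psi_E\pi(x,y)=\kappa\langle Ex,y\rangle E .
\]
If $E$ has rank two and square zero, this is a Ricci-flat curvature tensor. Indeed, its Bianchi sum is an alternating trilinear map on the plane $V_\CC/\ker E$, and its Ricci trace is $\kappa\langle E^2z,y\rangle$.

Let $\mf{k}_0\oplus\mf{p}_0$ be the Cartan decomposition of a simple ideal of the split form in (d). Let $E=E_++E_-$ be a highest root vector in this ideal, decomposed accordingly. As $E$ is nilpotent, $E_-\neq0$. Average
\[
\Psi_E+\Psi_{\sigma E}=2\Psi_{E_+}+2\Psi_{E_-}
\]
over the compact group generated by $\ad\mf{k}_0$. By (c), the average still yields a Ricci-flat curvature tensor. It is equivariant, preserves $\mf{k}_0$ and $\mf{p}_0$, and kills the other ideals. On the irreducible Euclidean module $\mf{p}_0$ it is symmetric with positive trace, hence a positive scalar. Divide by this scalar, and sum over the simple ideals.
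\end{lproof}

We now use $R$ to alter a Lie bracket, as in Nomizu's construction of homogeneous spaces from curvature data \cite{Nom}.

\begin{proof}[Proof of Theorem \ref{orthogonal}]
On $\mf{l}=\mf{k}\oplus\mf{m}$ define
\[
[A,B]'=[A,B]-R(Av,Bv).
\]
This lies in $\mf{l}$, since for $X,Y\in\mf{m}$ the $\s$-component of $[X,Y]'$ is $(1-\Psi)[X,Y]_\s\in\mf{k}$. The Jacobi identity holds when one argument is in $\mf{k}$, because $R$ is $\mf{k}$-invariant. For $X,Y,Z\in\mf{m}$,
\[
[[X,Y]',Z]'=[[X,Y],Z]-\Psi\big([[X,Y],Z]_\s\big)-[R(Xv,Yv),Z].
\]
The cyclic sums of the first two terms vanish by the Jacobi identity of $\g$. The last bracket lies in $\mf{m}$ and sends $v$ to $R(Xv,Yv)Zv$, so its cyclic sum vanishes by the Bianchi identity. Thus $\mf{l}$ is a Lie algebra.

In a Lie group with this algebra, let $M$ be the exponential of a small ball in $\mf{m}$. Let $\omega$ be the Maurer-Cartan form restricted to $M$, regarded as $\g$-valued, and let $q=v$. Then $Dq=\omega v$, so $q$ is radial by (a). If $\omega(X)=A$ and $\omega(Y)=B$, the Maurer-Cartan equation gives
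\[
F(X,Y)=[A,B]-[A,B]'=R(Av,Bv).
\]
So $Fq=0$, the tensor associated with $F$ is $R$, and $D$ is a Tractor connection.

At every point $\mf{hol}$ contains $\Psi(\s)\supset\mf{p}$, hence all of $\s$. By (\ref{derive}), at the identity it also contains $[\mf{m},\s]$, hence $[\g,\s]$. Now $\g$ is the sum of $[\g,\s]$ and the centraliser of $\s$, and both normalise the subalgebra generated by $[\g,\s]$. That subalgebra is therefore a non-zero ideal, and $\mf{hol}=\g$.
\end{proof}

\subsection{Full and symplectic holonomy}

\begin{theo} \label{split}
The algebras $\mf{sl}(m,\RR)$, $m\geq3$, and $\mf{sp}(m,\RR)$, $m\geq4$ even, acting on $\RR^m$, are Tractor holonomy algebras of analytic projective structures.
\end{theo}
\begin{proof}
Use a standard basis, so that the diagonal matrices in $\g$ form a Cartan subalgebra. Choose a diagonal $B\in\g$ on which the roots take distinct non-zero values. Let $\ell$ be the covector $(1,\ldots,1)$. In the symplectic case let $e\in\ker\ell$ be its symplectic dual, which has coordinates $\pm1$.

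Choose $v\in\ker\ell$ generic, so that it has no zero coordinate, $\ell(Bv)\neq0$, and in the symplectic case $v\notin\RR e$. Split $\ker\ell=\RR v\oplus\RR w\oplus S$, with $e\in S$ in the symplectic case. For $y\in\RR$ put
\[
z(y)=\begin{cases} v+yw & \text{for } \mf{sl}(m,\RR),\\ e & \text{for } \mf{sp}(m,\RR),\end{cases}
\qquad E(y)=z(y)\otimes\ell\ \in\g .
\]
On a small ball about the origin of $\RR\times\RR\times S$, with coordinates $(t,y,s)$, define
\[
\omega=\Big(B+\int_0^yE(u)\,du\Big)dt,\qquad q=v+yw+s .
\]
As $\ell(q)=0$, we have $Dq=Bq\,dt+w\,dy+ds$, so $q$ is radial. The curvature is $F=E(y)\,dy\wedge dt$, and it kills $q$. The values of $R$ have image in $\RR z(y)$, while $R(z(y),-)=0$ because $z(y)\in\RR q+S$. Hence $\Ric(R)=0$, and $D$ is a Tractor connection.

Apply (\ref{derive}) repeatedly to $E(y)$, with $X=\partial_t$. This shows that $\mf{hol}$ contains every $(\ad B)^kE(0)$ at the origin. No entry of the matrix $E(0)$ is zero, so all its root components are non-zero. Polynomials in $\ad B$ separate these components. Thus $\mf{hol}$ contains every root space, and equals $\g$.
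\end{proof}

\subsection{Complex holonomy}

The passage to holomorphic cones is familiar from \cite{Bry}, \cite{Arm2} and \cite{Ham}. In our setting it reads as follows.

\begin{prop} \label{complexify}
If $(\g,V)$ is the Tractor holonomy of an analytic projective structure, then $(\g_\CC,V_\CC)$, regarded as a real representation, is also a Tractor holonomy.
\end{prop}
\begin{proof}
Restrict to a coordinate ball $M\subset\RR^n$, and trivialise by parallel transport along rays from its centre. Then $\omega$ is analytic and $\g$-valued. After shrinking $M$, extend $\omega$ and $q$ holomorphically to a ball $M^c\subset\CC^n$ on which $\theta$ stays invertible. The identities $Fq=0$ and $\Ric(R)=0$ persist, the latter for the complex trace.

Pull $\omega$ back to $M^c\times\RR$, with last coordinate $s$, and take the section $e^{is}q$. It is killed by $F$. It is radial, since its associated map is
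\[
(X+b\,\partial_s,\ a)\mapsto e^{is}\theta(X,a+ib).
\]
The associated tensor is $e^{-2is}R$. This is Ricci-flat, as a real trace is twice the real part of the complex one. The holonomy algebra lies between $\g$ and $\g_\CC$. Since $F$ is complex bilinear, Ambrose-Singer makes it a complex subspace, so it is $\g_\CC$.
\end{proof}

With Theorems \ref{orthogonal} and \ref{split}, this realises every complex algebra in the two tables except $\mf{sl}(2,\CC)$.

\subsection{Quaternionic holonomy}

\begin{theo} \label{quaternionic}
For $m\geq2$, $\mf{sl}(m,\HH)$ acting on $\HH^m$ is a Tractor holonomy algebra.
\end{theo}

We twist flat space by an abelian instanton. This operation is due to Joyce \cite{Joy}; Swann \cite{Swa} used it to obtain holonomy contained in $SL(m,\HH)$. We obtain equality by choosing an instanton with as little symmetry as possible.

Let $V=\HH^m$, with scalars on the right and matrices on the left. All traces are real traces on $V$. Write $x$ for the position vector, and $\xi=ix$. Let $\alpha_1,\ldots,\alpha_{m+2}$ be the linear forms
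\[
x_1,\quad\ldots,\quad x_m,\quad x_1+x_2+\dots+x_m,\quad ix_1+x_2+\dots+x_m,
\]
and let $\Sigma$ be the union of their kernels. For each $k$ choose a coordinate function $\beta_k\neq\alpha_k$. On the connected set $V\setminus\Sigma$ put
\[
y_k=\beta_k(x)\alpha_k(x)^{-1},\qquad \eta=\sum_k\re(\overline{y}_k\,i\,dy_k),\qquad \phi=d\eta .
\]
Explicitly,
\[
\phi(X,Y)=2\sum_k\re\big(\overline{dy_k(X)}\,i\,dy_k(Y)\big),\qquad
dy_k(X)=\big(\beta_k(X)-y_k\alpha_k(X)\big)\alpha_k(x)^{-1}.
\]
Both $\eta$ and $\phi$ are pulled back from the unit sphere. The flow of $\xi$ conjugates each $y_k$ by $e^{it}$, so it preserves $\eta$. If $u$ is a unit quaternion, replacing $X$ by $Xu$ multiplies $dy_k(X)$ on the right by the unit $\alpha_k(x)u\alpha_k(x)^{-1}$. Hence $\phi(Xu,Yu)=\phi(X,Y)$.

\begin{lemm} \label{rigid}
If $N\in\mf{gl}(m,\HH)$ satisfies $\mathcal{L}_{Nx}\phi=c\phi$ for a constant $c$, then $N=\lambda\,\mathrm{Id}$ with $\lambda\in\CC$, and $c=0$.
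\end{lemm}
\begin{lproof}
Let $x_0$ lie in $\ker\alpha_k$ and in none of the other kernels. For $X,Y\in\ker\alpha_k$, the $k$-th term of $\phi(X,Y)$ is $2|\alpha_k(x)|^{-2}\re(\overline{\beta_k(X)}\,i\,\beta_k(Y))$. The other terms are smooth at $x_0$, so $|\phi|\to\infty$ as $x\to x_0$. If $\alpha_k(Nx_0)\neq0$, then $e^{tN}x_0$ avoids $\Sigma$ for small $t>0$. Along this curve the equation $\mathcal{L}_{Nx}\phi=c\phi$ keeps $\phi$ bounded as $t\to0$, a contradiction.

So $N$ preserves each $\ker\alpha_k$. The first $m$ kernels make $N$ diagonal, the next makes its diagonal entries equal, and the last makes them commute with $i$. Such an $N$ preserves $\phi$, so $c=0$.
\end{lproof}

\begin{proof}[Proof of Theorem \ref{quaternionic}]
Let $b(X,Y)$ be the $\HH$-valued form that is $\HH$-linear in $Y$ and has $2\re b=\phi$. For imaginary $u$, the form $\phi(X,Yu)$ is symmetric. Together with $\phi(-,x)=0$, this gives
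\[
b(X,Y)-b(Y,X)=\phi(X,Y),\qquad b(-,x)=0 .
\]
Let $M$ be a small ball in the unit sphere whose closure avoids $\Sigma$. Near $M$, for small $\epsilon$, put
\[
f=1+\epsilon\,\eta(\xi),\qquad \zeta=\epsilon\,\eta/f,\qquad \Theta=dx-\xi\,\zeta,
\]
and define a $\mf{gl}(m,\HH)$-valued one-form by
\[
\omega(X)Y=\frac{\epsilon}{f}\,\xi\,b(\Theta X,Y)-\zeta(X)\,iY .
\]
Then $Dx=\Theta$. Invariance of $\eta$ gives $df=-\epsilon\,\iota_\xi\phi$, so
\[
d\zeta=\frac{\epsilon}{f}\big(\phi+\iota_\xi\phi\wedge\zeta\big)=\frac{\epsilon}{f}\,\phi(\Theta-,\Theta-).
\]
Therefore
\[
Fx=d\Theta+\omega\wedge\Theta=(\zeta\wedge i\,dx-\xi\,d\zeta)+(\xi\,d\zeta-\zeta\wedge i\,dx)=0 .
\]
Also $\tr\omega=\frac{2\epsilon}{f}\phi(-,\xi)=2\,d\log f$ is closed. So $F$ has values in $\mf{sl}(m,\HH)$, and $\mf{hol}\subset\mf{sl}(m,\HH)$.

Restrict to $M$ and take $q=x$. This section is radial for $\epsilon=0$, hence for small $\epsilon$. By the remark in Section \ref{conesec}, $R$ is a curvature tensor. Apply Lemma \ref{trace} with $B$ equal to right multiplication by $u\in\HH$. This commutes with the perfect algebra $\mf{sl}(m,\HH)$, so $\tr(BR)=0$, and $\Ric(X,Yu)$ is symmetric in $X,Y$ for every $u$. It follows that $\Ric(Xu,Y)=\Ric(X,Yu)$, and then
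\[
\Ric(Xij,Y)=\Ric(Xi,Yj)=\Ric(X,Yji)=\Ric(Xji,Y).
\]
As $ij=-ji$, we get $\Ric=0$. So $D$ is a Tractor connection.

To find its holonomy, write $\omega=\epsilon\,\omega_1+O(\epsilon^2)$, where
\[
\omega_1(X)Y=\xi\,b(X,Y)-\eta(X)\,iY .
\]
Suppose that $L\in\mf{gl}(m,\HH)$ is trace-orthogonal to all values of $d\omega_1$ on $M$, and put $N=Li$. Then $\tr(L\omega_1)=-2\,\iota_{Nx}\phi-\tr(N)\,\eta$. Differentiating,
\[
2\mathcal{L}_{Nx}\phi+\tr(N)\,\phi=0
\]
on $M$. The left side is analytic and pulled back from the sphere, so it vanishes on $V\setminus\Sigma$. By Lemma \ref{rigid}, $N$ is a complex scalar with $\tr N=0$. Thus $L$ is a real scalar.

Some finite set of values of $d\omega_1$ is therefore a basis of $\mf{sl}(m,\HH)$. Transport the corresponding values of $F/\epsilon$ to a base point along fixed paths. As $\epsilon\to0$ they converge to that basis. So $\mf{hol}=\mf{sl}(m,\HH)$ for small $\epsilon\neq0$.
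\end{proof}

\subsection{Low-dimension cases} \label{low}

\begin{prop}
None of the algebras in (\ref{extra}) is a Tractor holonomy algebra.
\end{prop}
\begin{proof}
The tensor $R$ has values in the stabiliser of $q$, and we show that this forces $R=0$. For $\mf{su}(2)$ the stabiliser is zero.

In the other cases there is locally a parallel real or complex metric $h$ on $\mathcal{T}$. If $h(q,q)$ vanished on an open set, so would $h(q,Dq)$, giving $h(q,-)=0$. So $q$ is non-null on a dense set. There its stabiliser is $\mf{so}(3)$, $\mf{so}(2,1)$ or $\mf{so}(3,\CC)$. After complexification each simple ideal has index four, the non-zero eigenvalues of $H$ being $\pm2$. Theorem \ref{bound} gives $R=0$.
\end{proof}

\begin{prop}
The algebra $\mf{sl}(2,\CC)$ acting on $\CC^2$ is a Tractor holonomy algebra.
\end{prop}
\begin{proof}
On $M=\CC\times\RR$, with coordinates $(t,s)$, take
\[
\omega=\begin{pmatrix}0&\bar t\\1&0\end{pmatrix}dt,\qquad q=e^{is}e_1 .
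\]
Then $Dq=e^{is}(ie_1\,ds+e_2\,dt)$, so $q$ is radial. In terms of the matrix units, $F=E_{12}\,d\bar t\wedge dt$, which kills $q$. The values of $R$ have image in $\CC e_1$. This plane is spanned by $q$ and $D_{\partial_s}q$, so $R(\CC e_1,-)=0$. Hence $\Ric(R)=0$, and $D$ is a Tractor connection.

At every point $\mf{hol}$ contains $iE_{12}$. By (\ref{derive}) it contains $\CC(E_{11}-E_{22})$, and taking brackets, $\CC E_{12}$. A second application of (\ref{derive}) gives $\CC E_{21}$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
The last projective structure is represented by the connection
\[
\nabla_XY=\im(\bar tXY)\,\partial_s,\qquad \nabla_X\partial_s=\nabla_{\partial_s}X=iX,\qquad \nabla_{\partial_s}\partial_s=0,
\]
for constant vector fields $X,Y\in\CC$. The argument against $\mf{sl}(2,\CC)$ in \cite{Arm2} passes to a complex curve, and deduces flatness from the uniqueness of its complex projective class. On a curve, however, Ricci-flatness of the cone leaves the complex bilinear part of the rho-tensor free. That part, here $\bar t\,dt^2$, is the extra datum of a M\"obius structure \cite{Cal}, and such structures need not be flat.
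\end{rem}

\end{document}
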